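\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath, enumerate, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ch}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\size}[1]{\lVert #1 \rVert}

\title{Strongly rainbow augmenting paths in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a matching in a graph, and let $H_1,\ldots,H_m$ be sets of disjoint $M$-augmenting paths. If $\sum|H_i|>4|M|$, then there is an augmenting path whose edges outside $M$ come from distinct sets $H_i$. This proves a conjecture of Aharoni, Berger, Chudnovsky and Zerbib up to a factor of $2$, and the linear order is best possible. It follows that in any graph $n+4n/(d+1)$ matchings of size $n$ have a rainbow matching of size $n-d$. In particular, $2n$ matchings of size $n$ have a rainbow matching of size $n-3$. The conjectured bound $2|M|$ remains open.
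\end{abstract}

\section{Introduction}

All graphs below are finite, and they are bipartite only when we say so. The members of a family $(S_1,\ldots,S_m)$ need not be distinct, and its indices are called \emph{colors}. A set is \emph{rainbow} if its elements can be given distinct colors, so that an element given color $i$ belongs to $S_i$.

Let $M$ be a matching. A path is \emph{alternating} if its edges lie alternately outside $M$ and in $M$. It is \emph{augmenting} if, in addition, its ends are two distinct vertices not covered by $M$. A matching with $|M|+t$ edges yields $t$ vertex-disjoint augmenting paths. Thus, in trying to enlarge a rainbow matching, one meets the following situation.

\begin{definition}
An \emph{$M$-system} is a family $\ch=(H_1,\ldots,H_m)$ in which each $H_i$ is a set of vertex-disjoint augmenting paths. We write $\size{\ch}=\sum_i|H_i|$. An edge \emph{has color $i$} if it is not in $M$ and lies on a path in $H_i$. An augmenting path is \emph{strongly rainbow} if its edges outside $M$ form a rainbow set with respect to these colors.
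\end{definition}

A color may therefore contribute many paths to $\size{\ch}$, while it may contribute only one edge to the path we seek. Two cases are well understood. The first goes back to Aharoni, Kotlar and Ziv; see \cite{abcz} for this formulation.

\begin{theorem}[\cite{akz}]\label{bip}
In a bipartite graph, every $M$-system with $\size{\ch}>|M|$ has a strongly rainbow augmenting path.
\end{theorem}

The second is due to Aharoni, Berger, Chudnovsky, Howard and Seymour.

\begin{theorem}[\cite{abchs}]\label{single}
In any graph, every $M$-system with $\size{\ch}>2|M|$ in which each $H_i$ consists of a single path has a strongly rainbow augmenting path.
\end{theorem}

\subsection{A linear bound in all graphs}

Aharoni, Berger, Chudnovsky and Zerbib conjectured that the restriction to single paths is not needed. They proved the analogous statement for ordinary, non-alternating paths.

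\begin{conjecture}[\cite{abcz}]\label{conj}
In any graph, every $M$-system with $\size{\ch}>2|M|$ has a strongly rainbow augmenting path.
\end{conjecture}

As far as we know, no bound linear in $|M|$ was previously available. Our main result gives one. It falls short of the conjecture by a factor of $2$.

\begin{theorem}\label{main}
In any graph, every $M$-system with $\size{\ch}>4|M|$ has a strongly rainbow augmenting path.
\end{theorem}

The following example from \cite{abchs} shows that the constant cannot be smaller than $2$.

\begin{example}
Let $M=\{u_1v_1,\ldots,u_kv_k\}$, and consider the paths
\[
P=s\,u_1v_1\,u_2v_2\cdots u_kv_k\,t \qquad\text{and}\qquad P'=s\,v_1u_1\,v_2u_2\cdots v_ku_k\,t .
\]
Take $k$ sets equal to $\{P\}$ and $k$ sets equal to $\{P'\}$. The only augmenting paths in $P\cup P'$ are $P$ and $P'$. Each needs $k+1$ colors and has only $k$ available. Disjoint copies of this graph give examples with $\size{\ch}=2|M|$ in which the sets $H_i$ have any prescribed common size.
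\end{example}

\subsection{Rainbow matchings}

\begin{notation}
The statement that every $m$ matchings of size $n$ in any graph have a rainbow matching of size at least $q$ is abbreviated to $(m,n)\to q$.
\end{notation}

In bipartite graphs, $2n-1$ matchings of size $n$ have a rainbow matching of size $n$ \cite{drisko,ab}, and $n$ of them have one of size $n-\sqrt n$ \cite{woolbright,bgs}. Bar\'at, Gy\'arf\'as and S\'ark\"ozy interpolated between these two facts.

\begin{theorem}[\cite{bgs}]\label{bgs}
Let $0\le d<n$. In a bipartite graph, $n+\lfloor n/(d+1)\rfloor-d-1$ matchings of size $n$ have a rainbow matching of size $n-d$.
\end{theorem}

They also raised the corresponding problem for general graphs. There it is conjectured that $(2n,n)\to n$ \cite{bgs,abchs} and that $(n,n)\to n-1$ \cite{ab,abcz}. Aharoni, Briggs, Kim and Kim \cite{abkk} proved $(3n-3,n)\to n$ for $n\ge3$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{cps} proved $(n,n)\to n-20n^{7/8}$ for large $n$. Theorem \ref{main} extends Theorem \ref{bgs} to all graphs, with four times the term $n/(d+1)$.

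\begin{theorem}\label{matchings}
For $0\le d<n$,
\[
\Big(n+\Big\lfloor \frac{4n}{d+1}\Big\rfloor-d-4,\ n\Big)\to n-d .
\]
Also, $(n,n)\to n-2\sqrt n$ for every $n$.
\end{theorem}

Taking $d=3$ and $d=\lfloor 4/\varepsilon\rfloor$ gives rainbow matchings that miss only a bounded number of edges.

\begin{corollary}
For $n\ge4$ we have $(2n-7,n)\to n-3$. For all $\varepsilon>0$ and all $n$ we have $(\lceil(1+\varepsilon)n\rceil,n)\to n-\lfloor 4/\varepsilon\rfloor$.
\end{corollary}

\section{Alternating trees and regions}

As in \cite{akz,abchs}, we go through the colors one at a time and enlarge a set of vertices reached by alternating paths. As in the proof for ordinary paths in \cite{abcz}, we keep several overlapping trees. Odd cycles are handled by Edmonds' blossoms \cite{edmonds}.

The difficulty is that an augmenting path is found by joining two trees, and a color with many paths may have been used in both. We therefore wait until a vertex has been offered to us twice. The first offer is only stored. When the second arrives, one of the two trees can use the stored color and the other can use the new one. To keep each color from appearing twice in one tree, we divide the reached vertices into regions, and let a color act only once from each region.

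From now until the end of the proof of Theorem \ref{main}, fix a matching $M$ and an $M$-system $\ch=(H_1,\ldots,H_m)$ with no strongly rainbow augmenting path. Let $U$ be the set of vertices not covered by $M$. For $v\notin U$, let $\bar v$ be the \emph{mate} of $v$, so that $v\bar v\in M$.

\begin{definition}
A \emph{blossom} in a graph $T$ is a vertex set $B$ with a \emph{base} $b\in B$, such that $M$ matches $B\setminus\{b\}$ perfectly, and every vertex of $B$ is reached from $b$ by an even alternating path in $T[B]$. A single vertex is a blossom.

An \emph{alternating tree} is a graph $T$ whose vertex set is partitioned into blossoms and single \emph{inner} vertices, so that shrinking the blossoms gives a rooted tree of the following form.
\begin{enumerate}
\item The root is a blossom whose base belongs to $U$.
\item The children of a blossom are inner vertices, joined to it by edges outside $M$.
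\item An inner vertex $w$ has exactly one child, a blossom with base $\bar w$, joined to it by the edge $w\bar w$.
\end{enumerate}
The vertices in the blossoms are called \emph{outer}. For an inner vertex $w$, let $T(w)$ consist of $w$ and all the vertices of $T$ below it.
\end{definition}

We use three standard facts \cite{edmonds}.
\begin{enumerate}[(T1)]
\item Every outer vertex is reached from the base of the root by an even alternating path in $T$.
\item An edge of $M$ with both ends outer lies inside a blossom.
\item Suppose that an edge $e\notin M$ joins two different blossoms of $T$. Then $T+e$ is an alternating tree, in which the blossoms and inner vertices on the cycle closed by $e$ are merged into one blossom. The sets $T(u)$ of the remaining inner vertices $u$ do not change. In particular, if $e$ has exactly one end in $T(w)$, then $w$ becomes outer.
\end{enumerate}

A \emph{rainbow pair} is a pair of vertex-disjoint alternating trees, together with a choice of distinct colors for all their edges outside $M$, each edge receiving a color that it has. We say that the pair \emph{uses} the chosen colors.

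\begin{lemma}\label{link}
If a rainbow pair does not use the color $c$, then no edge of color $c$ joins an outer vertex of one tree to an outer vertex of the other.
\end{lemma}

\begin{proof}
By (T1), such an edge would complete a strongly rainbow augmenting path.
\end{proof}

\begin{definition}
A \emph{layout} consists of a vertex set $O\supseteq U$, a linear order $\prec$ on $O$, and a partition $\R$ of $O$ into \emph{regions}. The first vertex of a region is its \emph{leader}. We require:
\begin{enumerate}[(L1)]
\item Every vertex of $U$ is a leader, and the mate of every other leader lies outside $O$.
\item If both ends of an edge of $M$ are in $O$, then they are in the same region.
\end{enumerate}
\end{definition}

\begin{definition}
An alternating tree $T$ \emph{carries} a set $X\subseteq O$ if all vertices of $X$ are outer in $T$ and, for every inner vertex $w$ with $\bar w\in X$, the first vertex of $X\cap T(w)$ is $\bar w$.

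A \emph{certificate} for $(X,Y)$ is a rainbow pair $(T,T')$ in which $T$ carries $X$, $T'$ carries $Y$, and every edge of $M$ in the two trees meets $O$.
\end{definition}

A tree that carries $X$ carries all subsets of $X$. A tree carries $\{p\}$ exactly when $p$ is outer in it.

\begin{definition}
Let $w\notin O$. An \emph{offer} for $w$ consists of a color $c$ and a subpath $Q$ of a path in $H_c$. The subpath runs from a vertex $p\in O$ to $\bar w$, its first and last edges are outside $M$, and one of the following holds:
\begin{enumerate}
\item $\bar w\notin O$, and $Q$ is a single edge. The offer is then \emph{growing}.
\item $V(Q)$ is contained in one region, and $p\prec\bar w$. The offer is then \emph{closing}.
\end{enumerate}
We call $w$ the \emph{target} of the offer, $p$ its \emph{foot}, and the region containing $p$ its \emph{home}.
\end{definition}

Note that the mate of a leader is never the target of an offer.

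\begin{lemma}\label{apply}
Let $T$ be an alternating tree whose $M$-edges all meet $O$. Let $(c,Q)$ be an offer for $w$ with home $X$, and place $w$ after all vertices of $O$ in the order.
\begin{enumerate}
\item If the offer is growing and its foot is outer in $T$, then adding $Q$ and $w\bar w$ to $T$ gives an alternating tree that carries $\{w\}$. If $T$ carries $X$, then the new tree carries $X\cup\{w\}$.
\item If the offer is closing and $T$ carries $X$, then adding at most one edge of $E(Q)\setminus M$ to $T$ gives an alternating tree that carries $X\cup\{w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the vertices $w$ and $\bar w$ are not in $T$. We add $\bar w$ as an inner vertex and $\{w\}$ as its child.

In (2), $\bar w$ is outer, so $w\in V(T)$. If $w$ is outer we add nothing. Suppose that $w$ is inner. The foot of the offer belongs to $X$ and precedes $\bar w$, so it is not in $T(w)$. Hence some edge of $Q$ has exactly one end in $T(w)$. Both its ends are outer, so it joins two different blossoms, and by (T2) it is not in $M$. By (T3), adding it makes $w$ outer.

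In both cases, for every inner vertex $u$ with $\bar u\in X$, the only new vertex in $(X\cup\{w\})\cap T(u)$ can be $w$. Since $w$ comes last, the condition on first vertices is preserved.
\end{proof}

We call this operation \emph{applying} the offer to $T$. The added edge outside $M$, if there is one, receives the color $c$.

\begin{lemma}\label{two}
Let $(T,T')$ be a certificate. Apply one offer to $T$ and one to $T'$, where the two offers have different targets and different colors, neither color being used by $(T,T')$. Then the two targets are not mates, and the result is a rainbow pair.
\end{lemma}

\begin{proof}
Suppose that the targets $w,w'$ are mates. Then both offers are growing. After the first is applied, $w$ is outer in the first tree. The edge of the second offer joins $w$ to an outer vertex of $T'$, contradicting Lemma \ref{link}.

The only vertices added to a tree are the target of a growing offer and its mate, and these lie outside $T$ and $T'$. So the trees remain disjoint.
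\end{proof}

We can now describe what is maintained as the colors are processed.

\begin{definition}
A \emph{configuration at time $j$} is a layout together with a set $\cs$ of \emph{stored} offers, with colors in $[j]=\{1,\ldots,j\}$, satisfying the conditions below. Here $\col(X)$ denotes the set of colors of the stored offers with home $X$.
\begin{enumerate}[(C1)]
\item Stored offers have distinct targets, and stored offers with the same home have distinct colors.
\item For every ordered pair $(X,Y)$ of distinct regions, there is a certificate for $(X,Y)$ using only colors in $[j]\setminus\col(X)$.
\item For every stored growing offer, with foot $p$ and color $c$, and every region $X$ not containing $p$, there is a certificate for $(X,\{p\})$ using only colors in $[j]\setminus(\col(X)\cup\{c\})$.
\end{enumerate}
Its \emph{weight} is
\[
2\,|O\setminus U|+2\,(|\R|-|U|)+|\cs| .
\]
\end{definition}

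\begin{lemma}\label{weight}
The weight of a configuration is at most $4|M|$.
\end{lemma}

\begin{proof}
Charge to each edge of $M$ two units for each of its ends in $O$, two more for each end that is a leader, and one for each end that is the target of a stored offer. By (L1), the charges add up to the weight.

An edge with no end in $O$ is charged at most $2$. An edge with both ends in $O$ contains neither a leader nor a target, so it is charged $4$. Finally, suppose that an edge has exactly one end in $O$. If this end is not a leader, the charge is at most $3$. If it is a leader, the other end is not a target, and the charge is $4$.
\end{proof}

Besides offers, a path may provide a second way into a region.

\begin{definition}
A \emph{bypass} of color $c$ is an edge $qw$ of color $c$ with $q\in O$ and $w\notin O$, such that $\bar w$ belongs to a region not containing $q$ and is not the leader of that region. Its \emph{target} is $w$, and its \emph{home} is the region containing $q$. A \emph{move} is an offer or a bypass.
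\end{definition}

\begin{lemma}\label{moves}
Suppose that no edge of color $j$ joins two different regions of a layout. Then there are $2|H_j|$ moves of color $j$ with distinct homes. Among them, the offers have distinct targets, and the bypasses have distinct targets.
\end{lemma}

\begin{proof}
We obtain one move from each path in $H_j$ in each of its two directions. Write the directed path as
\[
v_0,\ u_1,v_1,\ u_2,v_2,\ \ldots,\ u_r,v_r,\ u_{r+1},
\]
where $u_iv_i\in M$ for $1\le i\le r$. Let $h\in[r]$ be the least index such that either $v_h\notin O$, or $v_h$ is neither a leader nor in the region of $v_{h-1}$. If there is no such index, let $h=r+1$.

Let $X$ be the region of $v_{h-1}$. The vertex $v_0$ is a leader, and the sequence $v_0,\ldots,v_{h-1}$ changes region only at leaders. Hence
\begin{equation}\label{leader}
\text{the leader of $X$ is one of } v_0,\ldots,v_{h-1}.
\end{equation}

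Suppose first that $u_h\notin O$, so that $h\le r$. If $v_h\notin O$, then the edge $v_{h-1}u_h$ is a growing offer for $v_h$. If $v_h\in O$, then it is a bypass with target $u_h$. In both cases the home is $X$.

Suppose next that $u_h\in O$. By hypothesis, $u_h\in X$. If $h\le r$ then $v_h\notin O$, since otherwise (L2) would give $v_h\in X$, contrary to the choice of $h$. Let $i<h$ be the largest index such that $i=0$ or $u_i\notin O$. The subpath $Q$ between $v_i$ and $u_h$ lies in $O$. By the hypothesis and (L2), it lies in $X$. Each end of $Q$ belongs to $U$ or has its mate outside $O$. The end that comes later in $\prec$ is not a leader, so it is not in $U$. Thus $Q$ is a closing offer for the mate of this end, with home $X$.

Reversing a path interchanges its $u$-vertices and its $v$-vertices, and the paths in $H_j$ are disjoint. So each vertex is a $v$-vertex of at most one directed path, and a $u$-vertex of at most one. By \eqref{leader}, the homes are distinct. The targets of the growing offers are $v$-vertices and those of the bypasses are $u$-vertices, so the targets are distinct within each of these two kinds. The target of a closing offer determines its home, and it cannot also be the target of a growing offer.
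\end{proof}

\section{Proof of Theorem \ref{main}}

At time $0$, let $O=U$, let every region be a single vertex, and let $\cs=\emptyset$. One-vertex trees serve as certificates, so this is a configuration of weight $0$. The next lemma and Lemma \ref{weight} then give $\size{\ch}\le4|M|$, which proves Theorem \ref{main}.

\begin{lemma}\label{step}
Let $1\le j\le m$. If there is a configuration of weight $W$ at time $j-1$, then there is a configuration of weight at least $W+|H_j|$ at time $j$.
\end{lemma}

\begin{proof}
Let $t=|H_j|$. The given certificates do not use the color $j$. By (C2) and Lemma \ref{link}, no edge of color $j$ joins two regions. Take the $2t$ moves given by Lemma \ref{moves}. An offer among them is called
\begin{itemize}
\item \emph{new}, if no stored offer has the same target;
\item \emph{internal}, if the stored offer with the same target has the same home;
\item \emph{external}, if the stored offer with the same target has a different home.
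\end{itemize}
The target of a closing offer determines its home. Hence an external offer and the corresponding stored offer are both growing.

\medskip
\noindent{\bf Case I:} At least $t$ offers are new.

Store all the new offers, and change nothing else. They have distinct homes and distinct targets, so (C1) holds. The old certificates do not use $j$, so they still serve for (C2), and for (C3) in the case of the old stored offers. For a new growing offer with home $Y$, condition (C3) is provided by the old certificates for the pairs $(X,Y)$. The weight has increased by at least $t$.

\medskip
\noindent{\bf Case II:} Fewer than $t$ offers are new.

We ignore the new offers. More than $t$ moves remain, and we shall increase the weight by at least their number. We treat the offers in a first stage and the bypasses in a second.

\medskip
\noindent\emph{First stage.}
For an internal or external offer $e$, let $X_e$ be its home. Let $s_e$ be the stored offer with the same target, and let $c_e$ and $Y_e$ be the color and the home of $s_e$. Thus $c_e<j$, and $Y_e=X_e$ exactly when $e$ is internal.

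Go through the external offers $e$ in some order. If $s_e$ has already been removed from $\cs$, then \emph{skip} $e$. Otherwise \emph{accept} $e$, remove $s_e$ from $\cs$, and also
\begin{equation}\label{discard}
\text{remove from $\cs$ the offer with home $X_e$ and color $c_e$, if there is one.}
\end{equation}
Since the moves have distinct homes, this never removes $s_f$ for an internal offer $f$. Now accept every internal offer $f$, and remove $s_f$ from $\cs$. The offers left in $\cs$ are called \emph{retained}.

Add the targets of all accepted offers to $O$, at the end of the order. The target of an internal offer joins the home of that offer. The target of an accepted external offer $e$ forms a new region $Z_e$ by itself. For an old region $X$, let $X^+$ denote the region it has become. It has gained at most one vertex.

An internal offer increases the weight by $2-1=1$. An accepted external offer increases it by at least $2+2-1-1=2$, and causes at most one other offer to be skipped. So the increase in weight is at least the number of internal and external offers.

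\begin{claim}\label{first}
The result of the first stage is a configuration at time $j$. Moreover, if an old region $Y$ is not the home of an accepted offer, then for every other old region $X$ the certificate for $(X^+,Y)$ in (C2) can be chosen not to use $j$.
\end{claim}

\begin{proof}
In this proof, $\col(X)$ refers to the old configuration. We write $\col^+(X)$ for the set of colors of the retained offers with foot in $X$. Each construction below starts from an old certificate $(T,T')$ and applies at most one offer to each tree. The offers have different targets and different unused colors, so Lemmas \ref{apply} and \ref{two} can be used.

We begin with the certificates required by (C2). No retained offer has its foot in a region $Z_e$. So for a pair that involves such a region, one construction will serve both orders.

\begin{enumerate}[(a)]
\item \emph{The pair $(X^+,Y^+)$.} Take the old certificate for $(X,Y)$. If $X$ is the home of an internal offer $f$, apply $s_f$ to $T$. Its color belongs to $\col(X)$, so it was unused, and by (C1) it does not belong to $\col^+(X)$. If $Y$ is the home of an internal offer, apply that offer, of color $j$, to $T'$. The result uses no color in $\col^+(X)$. It uses $j$ only if $Y$ is the home of an internal offer, which gives the second assertion of the claim.

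\item \emph{The pair $(X^+,Z_e)$, where $X\ne X_e$.} Take the old certificate for $(X,X_e)$. Treat $T$ as in (a), and apply $e$ to $T'$.

\item \emph{The pair $(X_e^+,Z_e)$.} Here $X_e^+=X_e$, since $e$ is the only move with home $X_e$. Take the certificate given by (C3) for the offer $s_e$ and the region $X_e$, and apply $s_e$ to $T'$. The added color is $c_e$, which is not in $\col^+(X_e)$ by \eqref{discard}.

\item \emph{The pair $(Z_e,Z_f)$, where $e$ was accepted before $f$.} If $Y_f\ne X_e$, take the certificate given by (C3) for $s_f$ and $X_e$. Apply $e$ to $T$ and $s_f$ to $T'$.

If $Y_f=X_e$, then $c_f\ne c_e$, since otherwise $s_f$ would have been removed by \eqref{discard} and $f$ would have been skipped. Take the certificate given by (C3) for $s_e$ and $X_e$. It uses neither $c_e$ nor $c_f$, because $c_f\in\col(X_e)$. Apply $s_f$ to $T$ and $s_e$ to $T'$.
\end{enumerate}

The targets of any two accepted offers are added together in one of (a), (b) and (d). By Lemma \ref{two}, they are not mates. So the mate of each new leader stays outside $O$. The same is true of the old leaders, whose mates are not targets of offers. This gives (L1). An edge of $M$ comes to lie inside $O$ only through an accepted closing offer. Such an offer is internal, and its target joins the region of its mate. This gives (L2).

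Next we check that the retained offers are still offers. Their targets remain outside $O$. So the only case to consider is a retained growing offer $p\bar w$ for which $\bar w$ has just entered $O$. Let $X$ be its old home. If $\bar w\notin X^+$, then the edge $p\bar w$ contradicts Lemma \ref{link}, applied to the certificate just built for $X^+$ and the region of $\bar w$. Indeed, the color of this edge belongs to $\col^+(X)$. Hence $\bar w\in X^+$. Since $p\prec\bar w$, the offer is now a closing offer. Condition (C1) is inherited.

It remains to check (C3). Let $o$ be a retained offer that is still growing, with foot $p$, color $c$ and old home $P$. There are three kinds of regions not containing $p$.

\begin{enumerate}[(i)]
\item \emph{A region $X^+$ with $X\ne P$.} Take the old certificate for $o$ and $X$. If $X$ is the home of an internal offer, apply that offer, of color $j$, to $T$.

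\item \emph{A region $Z_e$ with $X_e\ne P$.} Take the old certificate for $o$ and $X_e$, and apply $e$ to $T$.

\item \emph{A region $Z_e$ with $X_e=P$.} Since $o$ was not removed by \eqref{discard}, we have $c\ne c_e$. Take the old certificate for $s_e$ and $P$. It does not use $c$, since $c\in\col(P)$, and $p$ is outer in $T$. Apply $s_e$ to $T'$, and interchange the two trees.
\end{enumerate}
In each case the result avoids $c$ and the colors of the retained offers with foot in the given region. This proves the claim.
\end{proof}

\noindent\emph{Second stage.}
We treat the bypasses one at a time. Each of them will split one region in two, increasing the weight by $2$. The set $O$, its order and the set $\cs$ no longer change.

Let $qw$ be a bypass with home $Y$, and let $X$ be the old region containing $\bar w$. Since the moves have distinct homes, $Y$ is not the home of an accepted offer. By Claim \ref{first}, there is a certificate $(T,T')$ for $(X^+,Y)$ that uses neither $j$ nor the color of any stored offer with foot in $X^+$. We use this certificate even if earlier bypasses have already split $X^+$ or $Y$.

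Since $\bar w$ is outer in $T$, we have $w\in V(T)$. By Lemma \ref{link}, applied to the edge $qw$, the vertex $w$ is inner. In particular $w\notin X^+$, so by (L2) $w$ is still outside $O$. Let $X'\subseteq X^+$ be the current region containing $\bar w$. Replace it by the two regions
\[
X_1=X'\setminus T(w),\qquad X_2=X'\cap T(w).
\]
Since $T$ carries $X'$, the leader of $X_2$ is $\bar w$.

The vertex $\bar w$ was not the leader of $X'$. Indeed, it was not the leader of $X$, and the only leaders created so far in this stage are the mates of the targets of other bypasses. So the leader of $X'$ precedes $\bar w$, and it becomes the leader of $X_1$. Thus both regions are non-empty, and (L1) holds. By (T2), the split separates no edge of $M$, so (L2) holds.

Now move the subtree on $T(w)$ from $T$ to $T'$, attaching it by the edge $qw$ with color $j$. This gives a rainbow pair $(T_1,T_2)$. The tree $T_1$ carries $X_1$, since it is obtained from $T$ by deleting a subtree. The tree $T_2$ carries $X_2$, since the moved subtree is unchanged. Therefore
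\begin{equation}\label{split}
(T_1,T_2)\text{ is a certificate for $(X_1,X_2)$ that uses no color in }\col(X').
\end{equation}

Every stored closing offer still lies in one region. Otherwise its path would contain an edge between $X_1$ and $X_2$. This edge would be outside $M$ and would have a color in $\col(X')$, contradicting \eqref{split} and Lemma \ref{link}. So the stored offers are still offers, and (C1) is inherited.

The certificate in \eqref{split} provides (C2) for both $(X_1,X_2)$ and $(X_2,X_1)$. It also provides (C3) when the foot of the offer lies in one of $X_1,X_2$ and the region is the other. All remaining instances of (C2) and (C3) follow from those before the split, because a tree carrying $X'$ carries $X_1$ and $X_2$, and $\col(X_1)\cup\col(X_2)=\col(X')$. So we again have a configuration at time $j$.

\medskip
Over the two stages, the weight has increased by at least the number of internal offers, external offers and bypasses. This number exceeds $t$. The proof of the lemma, and of Theorem \ref{main}, is complete.
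\end{proof}

The application to matchings is the usual one, as in \cite{abcz}.

\begin{proof}[Proof of Theorem \ref{matchings}]
Let $F_1,\ldots,F_m$ be matchings of size $n$. Let $M$ be a largest rainbow matching, and put $k=|M|$. For each of the $m-k$ colors $i$ not represented in $M$, the graph $M\cup F_i$ contains $n-k$ disjoint augmenting paths. These sets of paths form an $M$-system. A strongly rainbow augmenting path for it would enlarge $M$, so Theorem \ref{main} gives
\begin{equation}\label{product}
(m-k)(n-k)\le4k .
\end{equation}
For $m=n$, this implies $n-k\le2\sqrt n$.

Now let $m=n+\lfloor4n/(d+1)\rfloor-d-4$, and suppose that $k\le n-d-1$. Then
\[
(m-k)(n-k)\ \ge\ \Big(\Big\lfloor\frac{4n}{d+1}\Big\rfloor-3\Big)(d+1)\ \ge\ 4n-4d-3\ >\ 4k ,
\]
contradicting \eqref{product}.
\end{proof}

\section{The missing factor of two: two intermediate conjectures}

The color $j$ provides $2|H_j|$ moves, and the proof of Lemma \ref{step} may use only half of them. If every move could be made to increase the weight, Conjecture \ref{conj} would follow. The obstacle is condition (C2). A color that is stored in one region cannot, in the same step, be spent in another.

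The following two statements are consequences of Conjecture \ref{conj}, and we do not know how to prove either. The first would contain both Theorem \ref{single} and Theorem \ref{main}.

\begin{conjecture}\label{plusone}
If the sets in an $M$-system are non-empty and $\sum_i(|H_i|+1)>4|M|$, then there is a strongly rainbow augmenting path.
\end{conjecture}

Our proof gains at least $|H_j|+1$ from the color $j$ unless exactly half of its moves are new offers. Conjecture \ref{plusone} would give $(2n,n)\to n-2$. The case of Conjecture \ref{conj} in which every $H_i$ consists of two paths would give more:

\begin{conjecture}
$(2n-3,n)\to n-1$ for every $n\ge2$.
\end{conjecture}

\end{document}
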